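\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ea}{\mathsf{a}}
\newcommand{\eb}{\mathsf{b}}
\newcommand{\ec}{\mathsf{c}}
\newcommand{\ed}{\mathsf{d}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\newtheorem{thm}{Theorem}[section]
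\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=2.5em}

\title[Reciprocity and Eisenstein congruences]{Reciprocity, Eisenstein congruences, and the splitting of primes over a metabelian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their study of Eisenstein congruences at level $\ell_0\ell_1$, Hsu, Wake and Wang-Erickson found numerically that the primes above $\ell_1$ split in an unramified central extension of a certain metabelian field. Together with Pozzi, they deduced this from the conjectural existence of a particular quotient of a pseudodeformation ring. We prove the splitting unconditionally and determine all primes $\ell_1$ for which it holds. In their setting, we then compute the pseudodeformation ring and the cuspidal Hecke algebra of level $\Gamma_1(\ell_0\ell_1)$ modulo $p$, which shows that the quotient always exists. The central extension is the first layer of a long nilpotent tower, and we find the exact layer at which the splitting stops.
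\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Ribet \cite{Rib} and Mazur \cite{Maz}, congruences between cusp forms and Eisenstein series have been a source of information about unramified extensions. Calegari and Emerton \cite{CE} and Wake and Wang-Erickson \cite{WWE20} showed that, at prime level, even the number of such congruences is reflected in class groups. At levels with two prime factors, Hsu, Wake and Wang-Erickson \cite{HWW1,HWW2} related this number to two splitting conditions, and one of the two held in every case that they computed. Hsu, Pozzi, Wake and Wang-Erickson \cite{HPWW} gave a conditional explanation using tame families of modular forms. In this paper we prove that condition outright, establish the properties of tame families predicted in \cite{HPWW}, and extend the splitting to higher order.

\subsection{The splitting problem}

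Let $p\ge5$ and $\ell_0\equiv1\pmod p$ be primes, and let $\omega$ be the mod $p$ cyclotomic character. By \cite[Lem.~3.9]{CE}, there is a unique $\omega^{-1}$-isotypic extension $L/\Q(\zeta_p)$ of degree $p$ that is split above $p$ and ramified exactly above $\ell_0$. For a prime $\ell_1\ne\ell_0$, put
\[
N=\ell_0\ell_1,\qquad M=L(\sqrt[p]{\ell_1}),\qquad G=\Gal(M/\Q).
\]
Let $T_0$ and $T$ be the sets of primes of $M$ above $\ell_0$ and above $N$. We write $\Cl_{T_0}(M)$ and $\Cl_T(M)$ for the quotients of $\Cl(M)$ by the classes of these primes. The subscript $p,G$ denotes $G$-coinvariants modulo $p$. The observation of \cite{HWW2} is that
\begin{equation}\label{eq:inj}
\Cl_{T_0}(M)_{p,G}\longrightarrow\Cl_T(M)_{p,G}\quad\text{is injective.}
\end{equation}
It was made under the following hypothesis, where $\bT^\circ_{\Gamma_0(\ell_0)}$ is Mazur's cuspidal Eisenstein Hecke algebra over $\Z_p$:
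\begin{equation}\label{H}\tag{H}
\rk_{\Z_p}\bT^\circ_{\Gamma_0(\ell_0)}=1,\quad \ell_1\not\equiv0,\pm1\ (\mathrm{mod}\ p),\quad \ell_1\text{ is a $p$th power mod }\ell_0.
\end{equation}

Let $R$ be the ring parameterizing pseudodeformations of $\omega\oplus1$ that are unramified outside $Np\infty$ and finite-flat at $p$. Let $J\subset R$ be its reducibility ideal, and let $R^\varepsilon_{\Gamma_0(N)}$ be its quotient of level $\Gamma_0(N)$ and Atkin--Lehner signs $\varepsilon=(-1,-1)$, as in \cite{WWE21,HWW1}. For $\mu\in\F_p^\times$, set
\[
S=\F_p[y,z]/(y^3,\,y^2-\mu z^2,\,yz),
\]
and let $\phi_S:S\to\F_p[y]/(y^2)$ be reduction modulo $z$. The main theorem of \cite{HPWW} says that \eqref{eq:inj} holds under \eqref{H}, provided that there is a surjection
\begin{equation}\label{eq:pi}
\pi:R\twoheadrightarrow S\quad\text{with $\pi(J)=yS$ and $\phi_S\circ\pi$ factoring through $R^\varepsilon_{\Gamma_0(N)}$.}
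\end{equation}
In \cite[Thm.~5.3]{HPWW}, $\pi$ is obtained from a modularity conjecture of \cite{HPW} and two further assumptions. Unconditionally, \eqref{eq:inj} was known in computed examples, and when \eqref{H} holds and $R^\varepsilon_{\Gamma_0(N)}/(p)$ has dimension greater than $3$ \cite{HWW1,HWW2}.

\subsection{An unconditional criterion}

Our first theorem needs neither $\pi$ nor \eqref{H}.

\begin{thm}\label{thm:A}
Let $p\ge5$ and $\ell_0\equiv1\pmod p$ be primes, and let $\ell_1\neq\ell_0$ be any prime, possibly $p$. The following are equivalent.
\begin{enumerate}
\item The map $\Cl_{T_0}(M)_{p,G}\to\Cl_T(M)_{p,G}$ is injective.
\item The primes of $M$ above $\ell_1$ are trivial in $\Cl(M)_{p,G}$.
\item Either $\ell_1$ is a $p$th power modulo $\ell_0$, or the primes above $\ell_1$ are inert in $L/\Q(\zeta_p)$.
\end{enumerate}
\end{thm}

The second alternative in (iii) can occur only if $\ell_1\equiv1\pmod p$. By the theorem, the first of the two conditions in \cite[Thm.~1.1.1]{HWW1} is automatic. Under \eqref{H}, the dimension of $R^\varepsilon_{\Gamma_0(N)}/(p)$ therefore exceeds $3$ exactly when the invariant $\alpha^2+\beta$ of that paper vanishes.

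The proof uses no modular forms. It is known that \eqref{eq:inj} is controlled by a triple Massey product \cite[Prop.~2.4]{HPWW}. This product lies in the Brauer group of $\Q$. We show that its invariants away from $\ell_1$ vanish, and global reciprocity then forces the last invariant to vanish. The same principle underlies R\'edei's reciprocity law \cite{Red}, which is treated cohomologically in \cite{KM}. Theorem \ref{thm:rec} gives a version with a composite radicand in place of $\ell_1$.

\subsection{Tame families and the structure of $R$}

Let $\Delta$ be the maximal $p$-quotient of $(\Z/\ell_0\Z)^\times$, let $q=|\Delta|$, and let $\Lambda=\Z_p[\Delta]$. Let $\bT^\circ=\bT^\circ_{\Gamma_1(N)}$ be the cuspidal Hecke algebra of weight $2$ and level $\Gamma_1(N)$, localized at the Eisenstein maximal ideal containing $p$, $U_{\ell_0}-1$ and $U_{\ell_1}-1$. Define $\bT^\circ_{\Gamma_0(N)}$ in the same way. The strategy of \cite[\S1.4]{HPWW} rests on the expectation that $\bT^\circ/(p,J)$ has dimension $2$. We compute this dimension with no assumption on ranks. Let $r$ be the order of vanishing, along the augmentation ideal, of
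\[
\Theta=\sum_{a=1}^{\ell_0-1}a(\ell_0-a)[a]\in\F_p[\Delta],
\]
with $r=q$ if $\Theta=0$. One has $r\ge1$.

\begin{thm}\label{thm:B}
If $\ell_1\not\equiv0,1\pmod p$, then
\[
\dim_{\F_p}\bT^\circ/(p,J)=\min(2r,\,2q-1).
\]
This equals $2$ if and only if $\rk_{\Z_p}\bT^\circ_{\Gamma_0(\ell_0)}=1$.
\end{thm}

Under \eqref{H} we determine the rings themselves. Put
\[
e=\rk_{\Z_p}\bT^\circ_{\Gamma_0(N)},\qquad n=e(q+1)/2.
\]
The proof also recovers Ribet's inequality $e\ge2$ \cite{Yoo}, so $n\ge p+1$.

\begin{thm}\label{thm:C}
Assume \eqref{H}.
\begin{enumerate}
\item For some unit $v\in\F_p[\![y]\!]$,
\[
\bT^\circ/p\bT^\circ\cong\F_p[\![y,z]\!]/(z^q,\,z^2-y^ev).
\]
Here $z$ generates the augmentation ideal of $\Lambda/p\Lambda$, and $J$ generates $(y)$.
\item A surjection $\pi$ as in \eqref{eq:pi} exists for every $\mu\in\F_p^\times$.
\item There is an isomorphism
\[
R/pR\cong\F_p[x,y,z]/(xy,\,x^{q+1},\,y^n,\,z^q)
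\]
under which $J$ generates $(x^q,y)$. In particular, a surjection $R\to\F_p[y]/(y^k)$ carrying $J$ onto $(y)$ exists if and only if $k\le n$.
\end{enumerate}
\end{thm}

The proof combines Theorem \ref{thm:B} and reciprocity with the $\Lambda$-freeness of $\bT^\circ$, which is due to Hsu, Pozzi and Wang-Erickson \cite{HPW}. We also twist to trivial nebentypus, as in \cite{LPW,LMP}.

\subsection{How far the splitting persists}

The ring $S$ sees an irreducible deformation modulo $y^3$. Using the full deformation modulo $y^n$ gives a much stronger form of \eqref{eq:inj}.

\begin{thm}\label{thm:D}
Assume \eqref{H}. The pseudorepresentation over $\bT^\circ/p\bT^\circ$, twisted to have determinant $\omega$, cuts out a tower of Galois extensions of $\Q$
\[
M=M_1\subset M_2\subset\dots\subset M_{2n-2},
\]
where $[M_j:M_{j-1}]$ is $p$ for even $j$ and $p^2$ for odd $j$. Moreover:
\begin{enumerate}
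\item $M_2$ is the class field of $\Cl_{T_0}(M)_{p,G}$.
\item The primes above $\ell_1$ split completely in $M_{2n-3}/M$, which has degree $p^{3(n-2)}$.
\item The primes above $\ell_1$ are inert in $M_{2n-2}/M_{2n-3}$.
\end{enumerate}
\end{thm}

Thus \eqref{eq:inj} is the splitting in the first layer, and the layer at which splitting fails determines the rank $e$.

\subsection{Examples}

Take $p=5$, $\ell_0=11$ and $\ell_1\in\{23,67\}$, so that $q=5$ and $e=2$. After rescaling $y$, Theorem \ref{thm:C}(i) gives a ring $\F_5[y,z]/(z^5,y^2-\mu z^2)$, in agreement with the computer calculations of \cite[\S1.5]{HPWW}. We also get $R/5R\cong\F_5[x,y,z]/(xy,x^6,y^6,z^5)$, and the primes above $\ell_1$ split completely in an extension of $M$ of degree $5^{12}$.

For $p=5$ and $\ell_0=31$, Mazur's Hecke algebra has rank $2$ \cite[\S1.6]{WWE20}. The dimension in Theorem \ref{thm:B} is then larger than $2$, but \eqref{eq:inj} still holds for every prime $\ell_1\neq31$ that is a fifth power modulo $31$.

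\subsection{Running assumptions}

Throughout, $p\ge5$ and $\ell_0\equiv1\pmod p$. Section \ref{sec:rec} puts no condition on $\ell_1\ne\ell_0$. Section \ref{sec:hecke} assumes $\ell_1\not\equiv0,1\pmod p$, and Section \ref{sec:structure} assumes \eqref{H}. We neither use nor prove the modularity conjecture of \cite{HPW}. A bar over a ring or module means reduction modulo $p$, and $J$ also denotes the reducibility ideal of any ring carrying a pseudodeformation of $\omega\oplus1$.

\section{Algebraic number theory and Galois representations}

\subsection{Galois cohomology}

Let $\kappa$ be the $p$-adic cyclotomic character, and let $I_\ell\subset G_\ell$ be inertia and decomposition groups at $\ell$. Choose a cocycle $c:G_\Q\to\F_p(-1)$ that cuts out $L$. For $\ell\ne\ell_0$, the primes above $\ell$ split in $L/\Q(\zeta_p)$ if and only if $c|_{G_\ell}$ is a coboundary. This holds for $\ell=p$ by definition. It also holds for every other $\ell\not\equiv1\pmod p$, because $H^1(G_\ell/I_\ell,\F_p(-1))=0$.

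If $\ell\equiv1\pmod p$, then $\omega$ is trivial on $G_\ell$ and $H^1(G_\ell,\F_p)$ has dimension $2$. Two classes in it have nonzero cup product exactly when they are independent.

For $i=0,1$ with $\ell_i\neq p$, let $\sigma_i\in I_{\ell_i}$ lift a generator of the maximal pro-$p$ quotient, and let $F_i\in G_{\ell_i}$ be an arithmetic Frobenius element. We choose $F_0$ to fix $\zeta_{\ell_0}$. It then fixes the $p$th roots of $\ell_0$, which lie in $\Q_{\ell_0}(\zeta_{\ell_0})$. Any quotient of $G_{\ell_i}$ in which inertia is pro-$p$ is topologically generated by $\sigma_i$ and $F_i$, and satisfies
\begin{equation}\label{eq:tame}
F_i\sigma_iF_i^{-1}=\sigma_i^{\ell_i}.
\end{equation}
We regard $\Delta$ as a quotient of $G_\Q$. It is generated by the image $\delta$ of $\sigma_0$.

\begin{lem}\label{lem:rank1}
If $\rk_{\Z_p}\bT^\circ_{\Gamma_0(\ell_0)}=1$, then $c(F_0)\ne0$.
\end{lem}

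\begin{proof}
Let $b_0$ be the Kummer class of $\ell_0$. By \cite[Thm.~1.2.1]{WWE20}, the hypothesis is equivalent to $b_0\cup c\neq0$ in $H^2(\Z[1/\ell_0p],\F_p)$. This group injects into $H^2(G_{\ell_0},\F_p)$. Indeed, $H^2(G_p,\F_p)=0$, and by Poitou--Tate duality the locally trivial classes are dual to those in $H^1(\Z[1/\ell_0p],\mu_p)$, which vanish. So $b_0$ and $c$ are independent on $G_{\ell_0}$. Since $b_0(F_0)=0$, the claim follows.
\end{proof}

\subsection{An obstruction in the Brauer group}

Let $\cO=\F_p[\![y]\!]$ and $A_k=\cO/(y^k)$. The Iwahori order and its radical are
\[
\cI=\mat{\cO}{\cO}{y\cO}{\cO},\qquad\fP=\mat{y\cO}{\cO}{y\cO}{y\cO},
\]
and $\fP^2=y\cI$. For $k\ge2$, put
\[
\cI_k=\cI/\fP^{2k-1}=\mat{A_k}{A_{k-1}}{yA_k}{A_k},\qquad
\tilde\cI_k=\mat{A_k}{A_k}{yA_k}{A_k}\subset M_2(A_k).
\]
The ring $\cI_k$ is the generalized matrix algebra called $E_{k-1}$ in \cite{HWW1,HPWW}. Its trace and determinant take values in $A_k$.

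A \emph{representation in $\cI_k$} will mean a continuous homomorphism $\rho:G_\Q\to\cI_k^\times$ of determinant $\omega$ that is congruent to $\diag(\omega,1)$ modulo $\fP$. Conjugation by $\rho$ makes the kernel of $\tilde\cI_k^\times\to\cI_k^\times$ a copy of $\F_p(1)$. The obstruction to lifting $\rho$ to $\tilde\cI_k^\times$ is therefore a class in
\[
H^2(G_\Q,\F_p(1))=\mathrm{Br}(\Q)[p].
\]
This class is unchanged when $\rho$ is conjugated by an element of $1+\fP$, since such elements centralize the kernel. Let $o_\ell(\rho)\in\F_p$ be its invariant at $\ell$. Then $o_\ell(\rho)=0$ if and only if $\rho|_{G_\ell}$ lifts, which is the case if $\rho$ is unramified at $\ell$. As $p$ is odd, global reciprocity gives
\begin{equation}\label{eq:sum}
\sum_{\ell}o_\ell(\rho)=0.
\end{equation}

\subsection{The pseudodeformation ring}\label{ss:R}

Let $A$ be a complete Noetherian local ring with residue field $\F_p$. Let $E$ be a Cayley--Hamilton $A$-algebra spanned by a representation $\rho$ whose pseudorepresentation deforms $\omega\oplus1$. By \cite[\S\S1.4--1.5]{BC}, $E$ is a generalized matrix algebra (GMA) $\sm ABCA$, and $J=BC$. We write
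\[
\rho(g)=\mat{\ea_g}{\eb_g}{\ec_g}{\ed_g}.
\]
Modulo $J$, the diagonal entries are algebra homomorphisms $E\to A/J$. They give the unique pair of characters, lifting $\omega$ and $1$, whose sum is the pseudorepresentation modulo $J$. If $\omega(g)\ne1$, the spectral idempotents of $\rho(g)$ give coordinates in which $\rho(g)$ is diagonal.

Over $R$ there is a universal such algebra $E$ whose finite quotients are finite-flat $G_p$-modules \cite[\S2.5]{WWE19}. Suppose that $\ell_1\not\equiv0,\pm1\pmod p$. Composing linear forms with the off-diagonal entries of $\rho$ identifies
\begin{equation}\label{eq:BC}
\begin{aligned}
\mathrm{Hom}_R(B,\F_p)&\ \text{with the span of the Kummer classes of $\ell_0$ and $\ell_1$,}\\
\mathrm{Hom}_R(C,\F_p)&\ \text{with the span of the class of $c$.}
\end{aligned}
\end{equation}
These spans are the groups of finite-flat classes unramified outside $Np\infty$; see \cite[\S4]{WWE19} and \cite[\S2.3]{HPWW}.

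The next two lemmas use Raynaud's theorem \cite{Ray}: since $p>2$, finite-flat $G_p$-modules have unique models over $\Z_p$, and exact sequences of such modules prolong to exact sequences of models.

\begin{lem}\label{lem:shape}
Let $E$ be a GMA of finite cardinality, and let $\rho:G_p\to E^\times$ be congruent to $\diag(\omega,1)$ modulo the radical. If the $G_p$-module $E$ is finite-flat, then $\rho$ is conjugate under $1+\mathrm{rad}(E)$ to $\sm{\kappa\psi_1}{*}{0}{\psi_2}$, with $\psi_1$ and $\psi_2$ unramified.
\end{lem}

\begin{proof}
Take $\tau\in I_p$ with $\omega(\tau)\ne1$, and conjugate so that $\rho(\tau)$ is diagonal. The model of $E$ has simple subquotients $\mu_p$ and $\Z/p\Z$, so its connected part $E^0$ is multiplicative. Thus $I_p$ acts by $\kappa$ on $E^0$ and trivially on $E/E^0$. Comparing eigenvalues of $\tau$ shows that $E^0$ is the top row of $E$. The stability of this row under $G_p$ gives the stated form.
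\end{proof}

Suppose that $\ell_1\not\equiv0,1\pmod p$. Then a pro-$p$ character of $G_\Q$ that is unramified outside $N$ factors through $\Delta$. By Lemma \ref{lem:shape}, this applies to $\kappa^{-1}$ times the determinant of the universal pseudorepresentation. Characters of $\Delta$ have unique square roots, and twisting by them preserves finite-flatness and $J$. So, if $R_0$ is the quotient of $R$ on which the determinant is $\kappa$, then
\begin{equation}\label{eq:twist}
R\cong R_0\otimes_{\Z_p}\Lambda,\qquad R_0/J\cong\Z_p[\Delta].
\end{equation}
The second isomorphism holds because, by the same lemma, the reducible finite-flat deformations of determinant $\kappa$ are exactly the sums $\kappa\chi\oplus\chi^{-1}$ with $\chi$ a character of $\Delta$.

\begin{lem}\label{lem:op}
If $\rho$ is a representation in $\cI_k$ and the $G_p$-module $\cI_k$ is finite-flat, then $o_p(\rho)=0$.
\end{lem}

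\begin{proof}
By Lemma \ref{lem:shape}, we may assume that $\rho|_{G_p}=\psi\otimes\sm{\omega\psi^{-2}}{\beta}{0}{1}$ with $\psi:G_p\to1+yA_k$ unramified. The module $W_i=A_i(\omega\psi^{-2})$ has a multiplicative model $\mathcal W_i$ for $i\le k$. It suffices to lift the class of the cocycle $\beta$ from $W_{k-1}$ to $W_k$.

The extension of $\F_p$ by $W_{k-1}$ defined by $\beta$ is a subquotient of an unramified twist of $\cI_k$, so it is finite-flat. Its class therefore comes from $H^1_{\mathrm{fppf}}(\Z_p,\mathcal W_{k-1})$. The kernel of $\mathcal W_k\to\mathcal W_{k-1}$ is $\mu_p$. Finally, $H^2_{\mathrm{fppf}}(\Z_p,\mu_p)=0$, since $\Z_p$ has trivial Picard and Brauer groups. So the class lifts.
\end{proof}

\section{Reciprocity and the vanishing of a triple Massey product}\label{sec:rec}

In this section we allow a composite radicand. Let $m>1$ be an integer that is prime to $\ell_0$ and free of $p$th powers. Put $M=L(\sqrt[p]m)$ and $G=\Gal(M/\Q)$, and let $b:G_\Q\to\F_p(1)$ be a Kummer cocycle of $m$. By class field theory, a linear form on $\Cl(M)_{p,G}$ is the same thing as an unramified character $\chi:G_M\to\F_p$ that is invariant under conjugation by $G_\Q$.

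\begin{lem}\label{lem:a}
For each such $\chi$, there are $\lambda\in\F_p$ and a continuous function $a:G_\Q\to\F_p$ extending $\chi$ such that
\begin{equation}\label{eq:da}
a(\sigma\tau)=a(\sigma)+a(\tau)+\lambda\,\omega(\sigma)^{-1}b(\sigma)c(\tau).
\end{equation}
In particular, $\lambda\,b\cup c=0$ in $H^2(G_\Q,\F_p)$.
\end{lem}

\begin{proof}
Since $\omega\ne\omega^{-1}$, the triple $(b,c,\omega)$ identifies $G$ with $V\rtimes\F_p^\times$, where $V=\F_p(1)\oplus\F_p(-1)$. We have $H^2(V,\F_p)\cong\bigwedge^2V^\vee\oplus V^\vee$. Taking $\F_p^\times$-invariants shows that $H^2(G,\F_p)$ is spanned by $b\cup c$.

Push out $1\to G_M\to G_\Q\to G\to1$ along $\chi$. The result is a central extension of $G$ by $\F_p$, whose class is $\lambda\,b\cup c$ for some $\lambda$. We may identify it with the set $\F_p\times G$, with the group law defined by the cocycle $\lambda\,b\smile c$. Let $a$ be the first coordinate of the map from $G_\Q$ to this extension.
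\end{proof}

For a prime $\ell$, let $f_\ell$ be its residue degree in $\Q(\zeta_p)$, and let $\fl$ be a prime of $M$ above it. The class $[\fl]\in\Cl(M)_{p,G}$ depends only on $\ell$.

\begin{thm}\label{thm:rec}
Suppose that $m$ is a $p$th power modulo $\ell_0$ and that all primes above $m$ split in $L/\Q(\zeta_p)$. Then
\[
\sum_{\ell\mid m}\frac{v_\ell(m)}{f_\ell}\,[\fl]=0\quad\text{in }\Cl(M)_{p,G}.
\]
\end{thm}

\begin{proof}
We show that every $\chi$ kills the sum. Take $a$ and $\lambda$ from Lemma \ref{lem:a}, and put $d=\lambda bc-a$. Equation \eqref{eq:da} and the cocycle relations give
\[
d(\sigma\tau)=d(\sigma)+d(\tau)+\lambda\,\omega(\sigma)c(\sigma)b(\tau).
\]
It follows that
\[
\rho=\mat{\omega(1+ay)}{b}{\lambda\omega cy}{1+dy}
\]
is a representation in $\cI_2$; this is the construction of \cite[\S4]{HWW1}. On $G_M$ it equals $\diag(1+\chi y,1-\chi y)$, which is central in $\cI_2$. Lifting the entry $b$ through $\F_p\subset A_2$ shows that the obstruction class is represented by the Massey cocycle $a\smile b+b\smile d$. We compute its local invariants.

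If $\ell\nmid pm\ell_0$, then $\rho$ is unramified at $\ell$, so $o_\ell(\rho)=0$.

The cocycle $b$ vanishes on $G_{\ell_0}$, because $\Q_{\ell_0}$ contains every $p$th root of $m$. So $\rho|_{G_{\ell_0}}$ is lower triangular and lifts to $\tilde\cI_2^\times$. Hence $o_{\ell_0}(\rho)=0$.

Now let $\ell\mid pm$, so that $c|_{G_\ell}$ is a coboundary. Conjugating by a suitable $\sm10{sy}1$ with $s\in\F_p$ puts $\rho|_{G_\ell}$ in the form
\[
\mat{\omega(1+a'y)}{b}{0}{1-a'y}.
\]
Here $a':G_\ell\to\F_p$ is a character. It agrees with $\chi$ on $G_{M_\fl}$, since $\rho(G_M)$ is central. The local obstruction is $a'\cup b-b\cup a'=2\,a'\cup b$. By \cite[Ch.~XIV, \S1]{Ser}, up to a sign that does not depend on $\ell$,
\[
o_\ell(\rho)=2\,a'(\rec_\ell(m)),
\]
where $\rec_\ell$ is the local Artin map. We claim that
\begin{equation}\label{eq:local}
a'(\rec_\ell(m))=\frac{v_\ell(m)}{f_\ell}\,\chi([\fl]).
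\end{equation}
Both sides vanish if $m$ is a $p$th power in $\Q_\ell$. Otherwise, put $w=[\Q_\ell(\zeta_p):\Q_\ell]$, which is prime to $p$. In $M_\fl=\Q_\ell(\zeta_p,\sqrt[p]m)$, the element $\sqrt[p]m$ has valuation $(w/f_\ell)v_\ell(m)$, and its norm to $\Q_\ell$ is $m^w$. The Artin map is compatible with norms and $\chi$ is unramified, so
\[
w\,a'(\rec_\ell(m))=\chi\big(\rec_{M_\fl}(\sqrt[p]m)\big)=\frac w{f_\ell}\,v_\ell(m)\,\chi([\fl]).
\]
This proves \eqref{eq:local}. The theorem now follows from \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $m=\ell_1$, and let $\fl_1$ be a prime of $M$ above $\ell_1$. Statement (i) says that $[\fl_1]$ vanishes in $\Cl_{T_0}(M)_{p,G}$, so (ii) implies (i).

Assume (iii). If the primes above $\ell_1$ split in $L/\Q(\zeta_p)$, then Theorem \ref{thm:rec} gives (ii). Suppose that they are inert. Then $\ell_1\equiv1\pmod p$, and $b$ and $c$ are independent on $G_{\ell_1}$. So $b\cup c\ne0$, and $M_{\fl_1}$ is the maximal elementary abelian $p$-extension of $\Q_{\ell_1}$. In Lemma \ref{lem:a} we must have $\lambda=0$. Every $\chi$ therefore extends to a character $G_\Q\to\F_p$, and such a character is trivial on $G_{M_{\fl_1}}$. This gives (ii) again.

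Finally, suppose that (iii) fails. On $G_{\ell_0}$, the character $b$ is unramified and nonzero, while $c$ is ramified. So the completions of $M$ above $\ell_0$ contain every cyclic extension of $\Q_{\ell_0}$ of degree $p$. Let $\eta:G_\Q\to\F_p$ be a nonzero character of conductor $\ell_0$. Its restriction to $G_M$ is unramified and split at $T_0$, so it is a linear form on $\Cl_{T_0}(M)_{p,G}$. The residue degree of $\fl_1$ is $f_{\ell_1}$, so this form takes the value $f_{\ell_1}\eta(\mathrm{Frob}_{\ell_1})\ne0$ on $[\fl_1]$. Hence (i) fails.
\end{proof}

\section{Hecke algebras: the reducible quotient}\label{sec:hecke}

Assume that $\ell_1\not\equiv0,1\pmod p$. We prove Theorem \ref{thm:B} by writing $\bT^\circ/J$ as the quotient of an Eisenstein Hecke algebra by constant terms. This follows the approach of Wake \cite{Wak} at level $\Gamma_0(\ell_0)$. For Eisenstein ideals at level $\Gamma_1(\ell_0)$, see Lecouturier and Wang \cite{LW}.

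\subsection{Freeness and duality}

Consider the $\Z_p$-algebra generated by all Hecke and diamond operators on $M_2(\Gamma_1(N),\Z_p)$. Let $\bT$ be its localization at
\[
\m=\big(p,\ T_\ell-\ell-1\ (\ell\nmid N),\ U_{\ell_0}-1,\ U_{\ell_1}-1,\ \langle d\rangle-1\big).
\]
Its cuspidal quotient is $\bT^\circ$. Put $K=\ker(\bT\to\bT^\circ)$. We identify $\Delta$ with the Sylow $p$-subgroup of $(\Z/N\Z)^\times$, so that the diamond operators make $\bT$ a $\Lambda$-algebra.

The next lemma comes from \cite[\S\S2.4 and 3]{HPW}. We include a proof because the version in \cite[Lem.~5.1]{HPWW} is stated under rank hypotheses.

\begin{lem}\label{lem:free}
The $\Lambda$-modules $\bT^\circ$ and $K$ are free, and $\bT^\circ\otimes_\Lambda\Z_p=\bT^\circ_{\Gamma_0(N)}$. There is an element $t_0\in K$ whose eigenvalue on each normalized eigenform for $\bT$ is the constant term of that form at $\infty$.
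\end{lem}

\begin{proof}
Let $X=X_1(N)$ over $W=\Z_p[\zeta_N]$, and let $Z$ be its divisor of cusps. The group $\Delta$ acts freely on $X$. Indeed, the elliptic curves that occur have no automorphism of order $p$, and $\langle d\rangle$ can fix a cusp only if $d\equiv\pm1\pmod{\ell_0}$.

The \v Cech complex of $\Omega(Z)$ for a finite cover by $\Delta$-stable affine opens thus has $W[\Delta]$-flat terms. Since $H^1(X,\Omega(Z))=0$, the module $H^0(X,\Omega(Z))$ is flat, and hence free, over $W[\Delta]$. The permutation module $W[Z]$ is also free. In the residue sequence
\[
0\to H^0(X,\Omega)\to H^0(X,\Omega(Z))\to W[Z]\to W\to0,
\]
the correspondence $U_{\ell_1}$ acts on the last term by its degree $\ell_1$. That term therefore vanishes on localizing at $\m$. Let $\cM^\circ\subset\cM$ be the $\m$-parts of the $\Z_p$-modules of cusp forms and of modular forms. We conclude that $\cM^\circ$ and $\cM/\cM^\circ$ are $\Lambda$-free.

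Since $p-1\nmid2$, no nonzero mod $p$ form of weight $2$ has constant Fourier expansion \cite[\S4.4]{Kat}. So the pairing $(t,f)\mapsto a_1(tf)$ identifies $\bT$, $\bT^\circ$ and $K$ with the $\Z_p$-duals of $\cM$, $\cM^\circ$ and $\cM/\cM^\circ$. This gives the freeness. It also gives $t_0$, as the element corresponding to the linear form $a_0$. Finally, $\bT^\circ\otimes_\Lambda\Z_p$ is torsion-free, so it acts faithfully on the forms with trivial nebentypus.
\end{proof}

\subsection{Galois representations and an involution}\label{ss:gal}

By \cite[Prop.~II.9.7]{Maz}, the Eisenstein ideal of prime level $\ell$ has index the numerator of $(\ell-1)/12$. So no newform of level $\ell_1$ contributes to $\bT^\circ$. The eigenforms for $\bT^\circ$ are therefore newforms of level $N$ and $\ell_1$-stabilizations of newforms of level $\ell_0$. In the second case the two roots of the Hecke polynomial are distinct modulo $p$, and only one stabilization occurs. In particular, $\bT^\circ$ is reduced.

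The representations $\rho_f$ attached to these eigenforms give a pseudorepresentation $D$ over $\bT^\circ$, with determinant $\kappa\langle\cdot\rangle$. It is finite-flat because $J_1(N)$ has good reduction at $p$, so it defines a map $R\to\bT^\circ$ \cite[\S4.2]{HPWW}.

For $\ell\mid Np$, let $\lambda_\ell:G_\ell\to(\bT^\circ)^\times$ be the unramified character defined as follows. If $\ell\mid N$, it sends Frobenius to $U_\ell$. If $\ell=p$, it sends Frobenius to the unit root of $X^2-T_pX+p\langle p\rangle$. By local-global compatibility \cite[Thm.~3.1]{DDT}, each $\rho_f|_{G_\ell}$ has a one-dimensional quotient on which $G_\ell$ acts through $\lambda_\ell$. Writing $\rho=\prod_f\rho_f$, we obtain an identity of the kind used in \cite{WWE21,HPW}:
\begin{equation}\label{eq:ord}
\big(\rho(g)-\kappa(g)\langle g\rangle\lambda_\ell(g)^{-1}\big)\big(\rho(h)-\lambda_\ell(h)\big)=0\qquad(g,h\in G_\ell).
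\end{equation}

If $f$ has nebentypus $\psi$, then $\rho_f\otimes\psi^{-1}$ belongs to an eigenform $f'$ for $\bT^\circ$ with nebentypus $\psi^{-1}$. Its eigenvalue at each prime $\ell\ne\ell_0$ is $\psi(\ell)^{-1}$ times that of $f$. If $\psi\ne1$, the $U_{\ell_0}$-eigenvalues of $f$ and $f'$ have product $\ell_0$. If $\psi=1$, both are $1$. Put $\nu=\sum_{a=1}^{\ell_0-1}[a]\in\Lambda$. The permutation $f\mapsto f'$ thus induces an involution $\iota$ of $\bT^\circ$, with
\begin{equation}\label{eq:iota}
\iota(\delta)=\delta^{-1},\qquad\iota(D)=D\otimes\langle\cdot\rangle^{-1},\qquad\iota(U_{\ell_0})=\ell_0U_{\ell_0}^{-1}-\nu.
\end{equation}

\subsection{The Eisenstein quotient}

Write $\delta_1$ and $\delta_2$ for the two copies of $\delta$ in $\Delta\times\Delta$. Define
\[
P=\frac{\Z_p[\Delta\times\Delta][U]}{(\delta_1-1,\,U-\ell_0)\cdot(\delta_2-1,\,U-1)}.
\]
An analogous ring appears in \cite[Ex.~1.4.2]{HPW}. Let $\chi_1,\chi_2:\Delta\to P^\times$ be the characters with $\chi_i(\delta)=\delta_i$. There is a homomorphism
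\[
P\to\Lambda\times\Lambda,\qquad\delta_1\mapsto(\delta,1),\quad\delta_2\mapsto(1,\delta),\quad U\mapsto(1,\ell_0).
\]
Its image has $\Z_p$-rank $2q$. Since $P$ is spanned by the $2q$ elements $1$, $U$ and $(\delta_i-1)^j$ with $0<j<q$, the map is injective. We regard $P$ as a subring of $\Lambda\times\Lambda$.

The Eisenstein subspace of $\cM\otimes\overline\Q_p$ has a basis of eigenforms $\mathcal E_{1,\psi}$ and $\mathcal E_{2,\psi}$, indexed by the characters $\psi$ of $\Delta$:
\[
\begin{array}{c|cccc}
&T_\ell&U_{\ell_0}&U_{\ell_1}&\text{constant term at }\infty\\\hline
\mathcal E_{1,\psi}&\ell\psi(\ell)+1&1&1&\tfrac12L(-1,\psi)(1-\ell_1\psi(\ell_1))\\
\mathcal E_{2,\psi}&\ell+\psi(\ell)&\ell_0&\psi(\ell_1)&0
\end{array}
\]
Here $\psi$ is viewed as a character modulo $\ell_0$, even when it is trivial. We have $12L(-1,\psi)=\psi(\xi)$, where
\[
\xi=-6\ell_0\sum_{a=1}^{\ell_0-1}B_2(a/\ell_0)[a]=\frac6{\ell_0}\sum_{a=1}^{\ell_0-1}a(\ell_0-a)[a]-\ell_0\nu.
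\]
Both $\xi$ and $\nu$ have augmentation $\ell_0-1$, and $\xi+\nu\equiv6\Theta\pmod p$.

The action of $\bT$ on the Eisenstein subspace is given by a homomorphism $\theta:\bT\to P$, with
\begin{equation}\label{eq:theta}
T_\ell\mapsto\ell\chi_1(\ell)+\chi_2(\ell),\quad\langle d\rangle\mapsto\chi_1\chi_2(d),\quad U_{\ell_0}\mapsto U,\quad U_{\ell_1}\mapsto\chi_2(\ell_1).
\end{equation}
It is injective on $K$, and $K$ has $\Z_p$-rank $2q$. To see that $\theta$ is surjective, take a prime $\ell\nmid N$ with $[\ell]=\delta$ and $\ell\not\equiv1\pmod p$. The image contains $U$, $\delta_1\delta_2$ and $\ell\delta_1+\delta_2$, so it generates the cotangent space of $P$.

\begin{lem}\label{lem:P}
The map $\theta$ induces an isomorphism $\bT^\circ/J\cong P/\theta(K)$.
\end{lem}

\begin{proof}
The ring $P/\theta(K)$ is a quotient of $\bT^\circ$ over which $D$ is reducible. It therefore suffices to show that $\bT\to\bT^\circ/J$ factors through $\theta$.

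Apply \S\ref{ss:R} to the $\bT^\circ$-span of $\rho(G_\Q)$. Modulo $J$ we get $D=\kappa\chi_1'\oplus\chi_2'$ with $\chi_1'\chi_2'=\langle\cdot\rangle$, and \eqref{eq:ord} holds with $\rho$ replaced by $\chi_2'$.

For $\ell\in\{p,\ell_1\}$, choose $g\in G_\ell$ with $\omega(g)\ne1$. The first factor in \eqref{eq:ord} becomes a unit, so $\chi_2'|_{G_\ell}=\lambda_\ell$. Hence $\chi_2'$ and $\chi_1'$ factor through $\Delta$. Moreover, $U_{\ell_1}=\chi_2'(\ell_1)$ and $T_p=p\chi_1'(p)+\chi_2'(p)$ in $\bT^\circ/J$.

For $\ell=\ell_0$, let $g$ and $h$ run through $\{\sigma_0,F_0\}$. Up to units, the first factor becomes $\chi_1'(\delta)-1$ or $U_{\ell_0}-\ell_0$, and the second becomes $\chi_2'(\delta)-1$ or $U_{\ell_0}-1$. These four products are the defining relations of $P$. So there is a map $P\to\bT^\circ/J$ with $\chi_i\mapsto\chi_i'$ and $U\mapsto U_{\ell_0}$. By \eqref{eq:theta}, it gives the required factorization.
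\end{proof}

For $h\in\Lambda$, we write $h(\delta_1)$ for the result of substituting $\delta_1$ for $\delta$, and similarly for other group elements.

\begin{prop}\label{prop:K}
The ideal $\theta(K)$ is generated by
\[
k_1=\xi(\delta_1)-U+1\quad\text{and}\quad k_2=\xi(\delta_2^{-1})+\nu(\delta_1\delta_2)+U-\ell_0.
\]
\end{prop}

\begin{proof}
In $\Lambda\times\Lambda$ we have $k_1=(\xi,0)$, and $\theta(t_0)$ is $k_1$ times the unit $(1-\ell_1[\ell_1])/24$ of $\Lambda$. So $k_1\in\theta(K)$.

By \eqref{eq:iota}, $\iota$ preserves $J$. On $\bT^\circ/J=P/\theta(K)$, it sends $\delta_1$ to $\delta_2^{-1}$ and $U$ to $\ell_0U^{-1}-\nu(\delta_1\delta_2)$. Also $\ell_0U^{-1}=\ell_0+1-U$ in $P$. Applying $\iota$ to the relation $k_1=0$ therefore gives $k_2\in\theta(K)$.

Since $\theta(K)$ is $\Lambda$-free of rank $2$, the two augmentation maps embed $\theta(K)\otimes_\Lambda\Z_p$ in $\Z_p^2$. Modulo $q$, each augmentation of $\theta$ is the composite
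\[
\bT\to\bT^\circ\to\bT^\circ_{\Gamma_0(\ell_0)}\to\Z/q\Z
\]
given by stabilization and Mazur's congruence. So the image of $\theta(K)$ lies in $(q\Z_p)^2$. The images of $k_1$ and $k_2$ are $(\ell_0-1)(1,0)$ and $(\ell_0-1)(1,2)$, and these span $(q\Z_p)^2$. Nakayama's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $z_i=\delta_i-1$ and $w=U-1$, so that
\[
\bar P=\F_p[z_1,z_2,w]/(z_1^q,\,z_2^q,\,z_1z_2,\,z_1w,\,z_2w,\,w^2).
\]
In this ring $\nu(\delta_1\delta_2)=\nu(\delta_1)+\nu(\delta_2^{-1})$, so $k_1+k_2=6\Theta(\delta_1)+6\Theta(\delta_2^{-1})$. Use $k_1$ to substitute $w=\xi(\delta_1)$, which is a multiple of $z_1$. The three relations involving $w$ then follow from the others and from $k_1+k_2$, because $z_1\xi(\delta_1)=z_1(k_1+k_2)$. Thus
\begin{equation}\label{eq:red}
\bar\bT^\circ/J\cong\F_p[z_1,z_2]\big/\big(z_1^q,\,z_2^q,\,z_1z_2,\,\Theta(\delta_1)+\Theta(\delta_2^{-1})\big).
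\end{equation}
If $\Theta=0$, this has dimension $2q-1$. Otherwise the last relation is a sum of unit multiples of $z_1^r$ and $z_2^r$, and the dimension is $2r$.

Modulo $p$, the element $\nu$ vanishes to order $q-1\ge2$. So $r=1$ if and only if $\xi$ vanishes to order $1$ modulo $p$. By Merel's theorem \cite{Mer}, in the form \cite[Thm.~1.5.2]{WWE20}, this is equivalent to $\rk_{\Z_p}\bT^\circ_{\Gamma_0(\ell_0)}=1$.
\end{proof}

Put $z=\delta^{1/4}-\delta^{-1/4}$. Then $\bar\Lambda=\F_p[z]/(z^q)$ and $\iota(z)=-z$. When $r=1$, we have $z_1=z_2$ in \eqref{eq:red}, so $\delta-1$ maps to $2z_1\ne0$. Hence
\begin{equation}\label{eq:red1}
\bar\bT^\circ/J=\F_p[z]/(z^2)\qquad\text{if }r=1.
\end{equation}

\section{Structure of $\bT^\circ$ and $R$, and the nilpotent tower}\label{sec:structure}

From now on we assume \eqref{H}.

\subsection{Generators and relations for $\bar R_0$}

\begin{lem}\label{lem:cheb}
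Let $\Sigma$ be an element of a two-dimensional Cayley--Hamilton algebra over a complete local $\F_p$-algebra. Suppose that $\det\Sigma=1$ and that $t=\Tr\,\Sigma$ is residually $2$. Then $\Tr(\Sigma^{\ell_0})-t$ is a unit multiple of $(t-2)^{(q+1)/2}$, and $\Tr(\Sigma^{\ell_1})-t$ is a unit multiple of $t-2$.
\end{lem}

\begin{proof}
The element $\Tr(\Sigma^\ell)-t$ is a universal polynomial in $t$. Substituting $t=X+X^{-1}$ turns it into $X^{-\ell}(X^{\ell-1}-1)(X^{\ell+1}-1)$. Over $\F_p$, this vanishes at $X=1$ to order $q+1$ if $\ell=\ell_0$, and to order $2$ if $\ell=\ell_1$. The function $t-2$ vanishes there to order $2$.
\end{proof}

Let $\n$ be the maximal ideal of $\bar R_0$, and let $\bar E=\sm{\bar R_0}BC{\bar R_0}$ be the base change of the universal GMA. Choose coordinates with $\rho(F_1)=\diag(\ell_1u^{-1},u)$, where $u\in1+\n$. The images of $I_{\ell_0}$ and $I_{\ell_1}$ are pro-$p$, so \eqref{eq:tame} applies.

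By \eqref{eq:BC}, $B$ is generated by $\eb_{\sigma_0}$ and $\eb_{\sigma_1}$, and $C$ is generated by $\ec_{\sigma_0}$. The Kummer classes of $\ell_0$ and $\ell_1$ both vanish on $F_0$, so $\eb_{F_0}\in\n B$. By Lemma \ref{lem:rank1}, $\ec_{F_0}=\gamma\ec_{\sigma_0}$ for a unit $\gamma$. Put
\[
t=\Tr\,\rho(\sigma_0),\qquad y=\Tr\,\rho(\sigma_1\sigma_0)-\Tr\,\rho(\sigma_0).
\]
The following lemma is modeled on the analysis of $R^\varepsilon_{\Gamma_0(N)}$ in \cite[\S5]{HWW1}.

\begin{lem}\label{lem:gens}
The following hold over $\bar R_0$.
\begin{enumerate}
\item $\rho(\sigma_1)=\sm1{\eb_{\sigma_1}}01$, $y=\eb_{\sigma_1}\ec_{\sigma_0}$, and $(u-1)y=0$.
\item $(t-2)^{(q+1)/2}=0$, and both $t-2$ and $\eb_{\sigma_0}\ec_{\sigma_0}$ lie in $\n^2$. In particular, $(y)\subset J\subset(y)+\n^2$.
\item There is an element $x$ such that $\n=(x,y)$, $xy=0$, and
\[
x\equiv\gamma(\ea_{\sigma_0}-\ed_{\sigma_0})-(\ea_{F_0}-\ed_{F_0})\pmod{\n^2}.
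\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:tame} and Lemma \ref{lem:cheb}, $\Tr\,\rho(\sigma_1)=2$ and $(t-2)^{(q+1)/2}=0$. So $Y=\rho(\sigma_1)-1$ has square zero, and $\rho(F_1)Y\rho(F_1)^{-1}=\ell_1Y$. This conjugation fixes the diagonal entries, multiplies $B$ by $\ell_1u^{-2}$, and multiplies $C$ by $\ell_1^{-1}u^2$. Since $\ell_1\not\equiv\pm1\pmod p$, only the $B$-entry of $Y$ can be nonzero, and it is killed by $u^2-1$. As $u+1$ is a unit, (i) follows.

Let $\Sigma=\rho(\sigma_0)$. We have $(\Sigma-1)^2=(t-2)\Sigma$ and $p\ge5$, so $\Sigma^p-1=(\Sigma-1)^p$ lies in $\n^2\bar E$. By \eqref{eq:tame}, $\rho(F_0)$ and $\Sigma$ commute modulo $\n^2\bar E$. Comparing upper left entries gives
\[
\gamma\eb_{\sigma_0}\ec_{\sigma_0}\equiv\eb_{F_0}\ec_{\sigma_0}\equiv0\pmod{\n^2}.
\]
Then $2-t=(\ea_{\sigma_0}-1)(\ed_{\sigma_0}-1)-\eb_{\sigma_0}\ec_{\sigma_0}$ lies in $\n^2$. This proves (ii).

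Comparing lower left entries gives
\[
\big(\gamma(\ea_{\sigma_0}-\ed_{\sigma_0})-(\ea_{F_0}-\ed_{F_0})\big)\ec_{\sigma_0}\in\n^2\ec_{\sigma_0}.
\]
So some $x$ in the stated congruence class kills $\ec_{\sigma_0}$, and hence kills $y$. In $\bar R_0/J=\F_p[\Delta]$, it is congruent to $\gamma(\delta-\delta^{-1})$ modulo the square of the maximal ideal, so it generates that ideal. By (ii) and Nakayama's lemma, $\n=(x,y)$.
\end{proof}

\subsection{The Hecke algebra and the map to $S$}

Let $\bar\bT^+$ be the ring of $\iota$-invariants in $\bar\bT^\circ$, and let $\m^+$ be its maximal ideal. By \eqref{eq:iota}, the twist $D\otimes\langle\cdot\rangle^{-1/2}$ is $\iota$-invariant. It therefore defines a map
\[
\varphi:\bar R_0\to\bar\bT^+.
\]
We write $y$ for $\varphi(y)$. Since $\rho_f(\sigma_0)$ has eigenvalues $1$ and $\psi(\delta)$, we have
\[
\varphi(t-2)=\delta^{1/2}+\delta^{-1/2}-2=z^2.
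\]

\begin{proof}[Proof of Theorem \ref{thm:C}(i) and (ii)]
By \eqref{eq:red1}, the ring of invariants in $\bar\bT^\circ/J$ is $\F_p$. So $\m^+$ is the invariant part of $\varphi(J)\bar\bT^\circ$, which is $\varphi(J)\bar\bT^+$. Lemma \ref{lem:gens}(ii) gives $\m^+\subset(y)+(\m^+)^2$. Hence $\m^+=(y)$, and $y$ generates the reducibility ideal of $\bar\bT^\circ$.

By \eqref{eq:red1} again, $y$ generates the maximal ideal of $\bar\bT^\circ/(z)$. This ring has dimension $e$ by Lemma \ref{lem:free}, so it is $A_e$. It follows that $1,y,\dots,y^{e-1}$ is a basis of the free $\bar\Lambda$-module $\bar\bT^\circ$. Taking invariants, the same elements form a basis of $\bar\bT^+$ over $\F_p[z^2]$, a ring of dimension $(q+1)/2$. Thus $\bar\bT^+$ has dimension $n$ and $\bar\bT^+/(z^2)$ has dimension $e$. In other words,
\begin{equation}\label{eq:plus}
\bar\bT^+=A_n,\qquad\varphi(t-2)=z^2=y^ev\quad\text{for some }v\in\cO^\times.
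\end{equation}
Since $t-2\in\n^2$, we get $e\ge2$. The surjection $\F_p[\![y,z]\!]/(z^q,z^2-y^ev)\to\bar\bT^\circ$ is an isomorphism, because both sides have dimension $qe$. This proves (i).

In $S$ we have $y^3=z^3=0$. Using \eqref{eq:twist}, we may therefore define $\pi$ as the composite
\[
R\to\bar R_0\otimes\bar\Lambda\xrightarrow{\ \varphi\otimes1\ }\F_p[y,z]/(y^n,z^q)\to S.
\]
It is surjective, and $\pi(J)=yS$. The map $\phi_S\circ\pi$ is the composite $R\to\bT^\circ_{\Gamma_0(N)}\to A_e\to A_2$.

Let $\bT^{\circ,\varepsilon}_{\Gamma_0(N)}$ be the variant of $\bT^\circ_{\Gamma_0(N)}$ defined with Atkin--Lehner operators, localized at the signs $(-1,-1)$. Both rings are reduced and $\Z_p$-flat, and the same newforms contribute to each. So the maps from $R$ to these two rings have the same kernel. The map to $\bT^{\circ,\varepsilon}_{\Gamma_0(N)}$ factors through $R^\varepsilon_{\Gamma_0(N)}$ by \cite[\S4.1]{WWE21}. This proves (ii).
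\end{proof}

\subsection{Frobenius at $\ell_1$}

Multiplication by $y$ identifies $A_{n-1}$ with $yA_n$. Define
\[
\bar E\to\cI_n,\qquad\mat\ea\eb\ec\ed\mapsto\mat{\varphi(\ea)}{y^{-1}\varphi(\eb\ec_{\sigma_0})}{\varphi(\eb_{\sigma_1}\ec)}{\varphi(\ed)}.
\]
This map is $\bar R_0$-linear, and it sends $\eb_{\sigma_1}$ to $1$ and $\ec_{\sigma_0}$ to $y$. Since $\ec_{\sigma_0}$ generates $C$, it respects products of off-diagonal entries. So it is a surjective ring homomorphism. We obtain a representation $\varrho$ in $\cI_n$, unramified outside $Np\infty$, for which the $G_p$-module $\cI_n$ is finite-flat. It satisfies
\begin{equation}\label{eq:at1}
\varrho(\sigma_1)=\mat1101,\qquad\varrho(F_1)=\mat{\ell_1\varphi(u)^{-1}}00{\varphi(u)}.
\end{equation}

Modulo $\fP^2$, write $\varrho=\sm{\omega}{b'}{\omega c'y}{1}$. Then $b'(\sigma_1)=c'(\sigma_0)=1$, and $b'(\sigma_0)=0$ by Lemma \ref{lem:gens}(ii). By \eqref{eq:BC}, the classes of $b'$ and $c'$ are nonzero multiples of the Kummer class of $\ell_1$ and of the class of $c$.

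We now apply \eqref{eq:sum} a second time. This time the invariant at $\ell_0$ is nonzero.

\begin{prop}\label{prop:u}
The element $\varphi(u)-1$ generates the ideal $(y^{n-1})$ of $A_n$.
\end{prop}

\begin{proof}
It lies in this ideal because $(u-1)y=0$. We must show that it is nonzero.

We first show that $o_{\ell_0}(\varrho)\ne0$. Suppose that $\varrho|_{G_{\ell_0}}$ lifts to $\tilde\cI_n^\times$. The lift has determinant $1$, and its image is a $p$-group. Lift the images of $\sigma_0$ and $F_0$ further, to $\Sigma,\Phi\in\SL_2(\cO)$. By \eqref{eq:tame},
\[
\Phi\Sigma\Phi^{-1}=(1+y^nX)\Sigma^{\ell_0}\quad\text{for some }X\in M_2(\cO).
\]
Taking determinants gives $\Tr\,X\equiv0\pmod y$. Since $b'(\sigma_0)=0$, we have $\Sigma\equiv1\pmod{yM_2(\cO)}$. Taking traces now gives
\[
\Tr\,\Sigma\equiv\Tr(\Sigma^{\ell_0})\pmod{y^{n+1}}.
\]
But $\Tr\,\Sigma-2$ has valuation $e$ by \eqref{eq:plus}, as $e<n$. By Lemma \ref{lem:cheb}, $\Tr(\Sigma^{\ell_0})-\Tr\,\Sigma$ has valuation exactly $e(q+1)/2=n$. This is a contradiction.

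By Lemma \ref{lem:op}, $o_p(\varrho)=0$. So \eqref{eq:sum} gives $o_{\ell_1}(\varrho)\ne0$. If $\varphi(u)$ were $1$, the matrices in \eqref{eq:at1} would have entries in $\F_p$, and they would define a lift of $\varrho|_{G_{\ell_1}}$. Hence $\varphi(u)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $1\le j\le2n-2$, let $M_j$ be the field cut out by $\varrho$ modulo $\fP^{j+1}$. The description of $b'$ and $c'$ shows that $M_1=M$.

Let $\Gamma_j=(1+\fP^j)\cap\SL_2(\cO)$. Let $E_{12}$ and $E_{21}$ be the matrix units, and let $H=\diag(1,-1)$. The group $\Gamma_{2i+1}/\Gamma_{2i+2}$ has basis $y^iE_{12},\,y^{i+1}E_{21}$, and $\Gamma_{2i}/\Gamma_{2i+1}$ has basis $y^iH$. Commutators induce the Lie bracket on these quotients, and
\[
[E_{12},y^iE_{21}]=y^iH,\quad[y^iH,E_{12}]=2y^iE_{12},\quad[y^iH,yE_{21}]=-2y^{i+1}E_{21}.
\]
The group $\varrho(G_{\Q(\zeta_p)})$ surjects onto $\Gamma_1/\Gamma_2$, so by induction it is all of $\Gamma_1/\Gamma_{2n-1}$. This gives the degrees.

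Modulo $\fP^{2n-2}=y^{n-1}\cI$, we may replace $\varphi(u)$ by $1$ in \eqref{eq:at1}. The image of $G_{\ell_1}$ then lies in $\sm{\F_p^\times}{\F_p}01$, which injects into $(\cI/\fP^2)^\times$. This proves (ii).

In $\cI_n^\times$, the image of $I_{\ell_1}$ still has order $p$, so the last layer is unramified above $\ell_1$. With $f=f_{\ell_1}$, the element $\varrho(F_1^f)=\diag(\varphi(u)^{-f},\varphi(u)^f)$ is a nontrivial element of $\Gamma_{2n-2}/\Gamma_{2n-1}$, by Proposition \ref{prop:u}. This proves (iii).

It remains to prove (i). The group $\Cl_{T_0}(M)_{p,G}$ has order $p$ by \cite[Prop.~6.1.2]{HWW2}; see also \cite[Lem.~2.3]{HPWW}. The extension $M_2/M$ is central of degree $p$, and it is unramified outside $p\ell_0$ by (ii). Modulo $\fP^3$, the elements of $\varrho(G_M)$ are central and diagonal. By Lemma \ref{lem:shape}, those that come from $I_p$ are trivial. So $M_2/M$ is unramified above $p$.

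Finally, $b'$ vanishes on $G_{\ell_0}$. Modulo $\fP^3$ we thus have $\varrho|_{G_{\ell_0}}=\sm{1+ay}0{c'y}{1-ay}$ for a character $a:G_{\ell_0}\to\F_p$. Since $xy=0$, we have $\varphi(x)\in(y^{n-1})\subset(y^2)$. The residue of $\gamma$ is $c'(F_0)$, so the congruence in Lemma \ref{lem:gens}(iii) gives $a(F_0)=c'(F_0)a(\sigma_0)$. Hence $a=a(\sigma_0)c'$ on $G_{\ell_0}$, and the primes in $T_0$ split in $M_2/M$.
\end{proof}

\subsection{The presentation of $R/pR$}

\begin{proof}[Proof of Theorem \ref{thm:C}(iii)]
By \eqref{eq:twist}, it suffices to compute $\bar R_0$. By Lemma \ref{lem:gens}(iii), it is a quotient of $\F_p[\![x,y]\!]/(xy)$. We have $\bar R_0/J=\F_p[\Delta]=\F_p[x]/(x^q)$, so $J=(x^q,y)$. Also $\varphi(x^2)=0$, since $\varphi(x)\in(y^{n-1})$. Write
\[
u-1=h_1(x)+h_2(y),\qquad t-2=g_1(x)+g_2(y),
\]
where the four power series have no constant term.

In $\F_p[\Delta]$, the element $u=[\ell_1]^{-1}$ is a $p$th power, so $x^2$ divides $h_1$. Hence $\varphi(u)-1=h_2(y)$ in $A_n$, and $h_2$ has order $n-1$ by Proposition \ref{prop:u}. The relation $(u-1)y=0$ now gives $y^n=0$ in $\bar R_0$.

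In $\F_p[\Delta]$, we have $t-2=\delta+\delta^{-1}-2$, so $g_1$ has order $2$. By \eqref{eq:plus}, $g_2$ then has order $e$. Since $xy=y^n=0$, we get
\[
0=(t-2)^{(q+1)/2}=g_1(x)^{(q+1)/2},
\]
so $x^{q+1}=0$. We have thus constructed a surjection
\begin{equation}\label{eq:pres}
\F_p[x,y]/(xy,\,x^{q+1},\,y^n)\twoheadrightarrow\bar R_0.
\end{equation}

To prove injectivity, consider the map $R_0\to\Z_p[\Delta]\times\Z_p$ given by $R_0/J$ and the cusp form of level $\ell_0$. It records $q+1$ distinct homomorphisms $R_0\to\overline\Q_p$, so its image $Q$ is $\Z_p$-free of rank $q+1$. All of these pseudorepresentations are unramified at $\ell_1$, so $y$ maps to $0$ in $\bar Q$. Hence $\bar Q=\F_p[x]/(x^{q+1})$. An element of the kernel of \eqref{eq:pres} vanishes in $\bar Q$, so it is a polynomial in $y$. It also vanishes in $A_n$, so it is zero.

For the last assertion, let $k\ge2$ and consider a surjection from $R$ to $A_k$ that carries $J$ onto the maximal ideal. The image of $x^q$ lies in the square of that ideal, so the image of $y$ must generate it. Thus $k\le n$. Conversely, $\varphi$ provides such a surjection for each $k\le n$.
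\end{proof}

\begin{rem}
The reducibility ideal of $R/pR$ needs two generators. The principality asserted in \cite[Prop.~2.5(i)]{HPWW} therefore requires passing to a quotient, such as $S$ or $\bar\bT^\circ$, where $x^q$ vanishes. We have not used that proposition.
\end{rem}

\end{document}
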